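\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[proposition]{Example}

\numberwithin{equation}{section}

\DeclareMathOperator{\hdim}{hdim}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Rist}{Rist}
\newcommand{\Z}{\mathbb{Z}}

\title[Restricted Hausdorff spectra via composition series]{Restricted Hausdorff spectra via compatible composition series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Fariña-Asategui's theorem on the self-similar, weakly regular branch, regular branch and self-similar branch Hausdorff spectra of the group of $q$-adic automorphisms, where $q=p^e$. We fix one composition series at each level of the tree and round the desired dimension up to the nearest term. We also correct the value of the regular branch spectrum. It is $\frac1e\Z[1/p]\cap(0,1]$, which is larger than the set originally stated unless $e$ is a power of $p$.
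\end{abstract}

\maketitle

\section{Introduction}

By the work of Abercrombie \cite{Abercrombie} and of Barnea and Shalev \cite{BarneaShalev}, the Hausdorff dimension of a closed subgroup of a countably based profinite group can be read off from the orders of its finite quotients. Given a property $\mathcal P$, the dimensions of the closed subgroups having $\mathcal P$ form the \textit{$\mathcal P$ Hausdorff spectrum}. Our ambient group is the group $\Gamma_q$ of \textit{$q$-adic automorphisms}, the infinitely iterated wreath product of the cyclic group of prime power order $q$, filtered by its level stabilizers.

Grigorchuk asked which dimensions occur for self-similar groups, and whether they must be rational \cite[Problem 7.1]{Grigorchuk}. For closed regular branch subgroups of $\Gamma_p$, rationality and positivity are due to Bartholdi \cite[Proposition 2.7]{Bartholdi}, and \v{S}uni\'{c} gave a formula for the dimension \cite[Theorem 4]{Sunic}. Fariña-Asategui \cite{Farina} answered Grigorchuk's question for $\Gamma_q$ and treated several subclasses of self-similar groups at the same time. We give a new proof of his main theorem, in the following form.

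\begin{Theorem}
\label{main}
Let $q=p^e$, where $p$ is a prime and $e\ge1$. The Hausdorff dimensions in $\Gamma_q$ of the closed subgroups of $\Gamma_q$ which are
\begin{enumerate}[\normalfont(i)]
\item self-similar, super strongly fractal and level-transitive form the set $[0,1]$;
\item weakly regular branch form the set $(0,1]$;
\item regular branch form the set $\frac1e\Z[1/p]\cap(0,1]$;
\item self-similar and branch form the set $[0,1]$.
\end{enumerate}
Every value in \textup{(ii)} and \textup{(iii)} is attained by a super strongly fractal group of the respective class.
\end{Theorem}

In \cite{Farina} the set in (iii) is given as $\Z[1/p]\cap(0,1]$. The two sets agree when $e$ is a power of $p$, and in particular when $q$ is prime. For every other $e$ the original statement is false. For instance, $\Gamma_9$ has a closed regular branch subgroup of dimension $17/18$; see Example~\ref{example}. The discrepancy arises in the passage from $\Gamma_p$ to $\Gamma_q$ in \cite[Section 5.3]{Farina}: the base $q$ logarithm of the order of a $p$-group lies in $\frac1e\Z$, but need not be an integer.

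The proof in \cite{Farina} first expresses the dimension through a generating function. It then builds a group level by level from the digits of a $q$-base expansion, carrying along auxiliary subgroups whose indices are controlled by a commutator computation. Part (ii) requires a further analysis of these subgroups, part (iii) a characterization of closed regular branch groups, and part (iv) a realization result for generalized expansions. The theorem is quoted in later work \cite{FarinaAV,FGU}, and we know of no other proof.

We also prescribe a group by its labels at each level, but we make all choices before the dimension is given. At each level we fix a composition series of $\Gamma_q$-modules running from the constant labellings to all labellings, so that it refines the $q$th direct power of the previous series. Given $\gamma\in[0,1]$, we take at each level the first term whose relative logarithmic size is at least $\gamma$. The resulting group has dimension $\gamma$ and serves for (i), (ii) and (iii) at once. Its self-similarity, fractality and branching properties each follow by comparing the sizes of two terms of one chain. No generating functions, digit expansions or commutators are needed.

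Several ingredients are borrowed. The groups $G_{\mathcal S}$ of Section~\ref{sec:groups} and the criteria in Lemma~\ref{criteria} are special cases of those in \cite[Section 4]{Farina}, and we pass from (i) to (iv) by one instance of the shift in \cite[Section 5.4]{Farina}. The monotonicity used in Section~\ref{sec:dimension} corresponds to \cite[Proposition 1.1]{Farina}; compare the series of obstructions of Petschick and Rajeev \cite{PR}. The description of automorphisms by sequences of functions goes back to Kaloujnine \cite{Kaloujnine}. For $q=p$ our chains come from his filtration by height, and our groups are parallelotopic in his sense; see also \cite{BS,GLNS}. None of these results is assumed below.

\subsection*{\textit{\textmd{Organization}}}
Section~\ref{sec:background} contains the definitions. In Section~\ref{sec:dimension} we show that no dimensions occur beyond those listed. The groups and the chains are introduced in Section~\ref{sec:groups}, and all listed dimensions are realized in Section~\ref{sec:spectra}.

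\subsection*{\textit{\textmd{Notation}}}
We fix $q=p^e$ and write $\Gamma:=\Gamma_q$ and $X:=\Z/q\Z$. The image of a vertex $v$ under an automorphism $g$ is $v^g$. The symbol $<$ between groups denotes proper inclusion.

\section{Background}
\label{sec:background}

\subsection{Labels and sections}
The vertices of the $q$-adic tree are the finite words over $X$, and its $n$th level is $X^n$. Let $V_n$ be the additive group of all functions $X^n\to\Z/q\Z$, and let $D_n\le V_n$ be the subgroup of constant functions. Thus $|V_n|=p^{eq^n}$ and $|D_n|=p^e$.

An element $g\in\Gamma$ is given by an arbitrary sequence of functions $g_n\in V_n$, $n\ge0$, and acts by
$$(vx)^g=v^g\,(x+g_n(v))\qquad(v\in X^n,\ x\in X).$$
We call $g_n(v)$ the \textit{label} of $g$ at $v$. The topology of $\Gamma$ is the product topology of $\prod_nV_n$, and the group operations are
\begin{equation}
\label{law}
(gh)_n(v)=g_n(v)+h_n(v^g),\qquad (g^{-1})_n(v)=-g_n\big(v^{g^{-1}}\big).
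\end{equation}

Let $u\in X^k$. For $f\in V_{k+n}$ define $f|_u\in V_n$ by $f|_u(v):=f(uv)$. The \textit{section} $g|_u\in\Gamma$ of $g\in\Gamma$ is given by $(g|_u)_n:=g_{k+n}|_u$, and it satisfies $(uv)^g=u^gv^{g|_u}$.

\subsection{Subgroups of $\Gamma$}
For $G\le\Gamma$, the \textit{level stabilizer} $\St_G(k)$ consists of the $g\in G$ with $g_n=0$ for all $n<k$. For subgroups $K\le\Gamma$ and $M\le V_n$ we put
\begin{align*}
K^{[k]}&:=\{g\in\St_\Gamma(k)\mid g|_u\in K\text{ for all }u\in X^k\},\\
M^{[k]}&:=\{f\in V_{k+n}\mid f|_u\in M\text{ for all }u\in X^k\}.
\end{align*}
These are direct products of $q^k$ copies of $K$ and of $M$ respectively. Note that $(M^{[k]})^{[l]}=M^{[k+l]}$.

A group $G\le\Gamma$ is \textit{level-transitive} if it is transitive on each $X^k$, and \textit{self-similar} if it contains all sections of its elements. A self-similar group $G$ is \textit{super strongly fractal} if $\{g|_u\mid g\in\St_G(k)\}=G$ for all $k$ and all $u\in X^k$.

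The \textit{rigid level stabilizer} $\Rist_G(k)$ is generated by the elements of $\St_G(k)$ having at most one non-trivial section at level $k$. A level-transitive group $G$ is \textit{branch} if every $\Rist_G(k)$ has finite index in $G$. A group $K\le\Gamma$ is \textit{branching} if $K^{[1]}\le K$. A self-similar level-transitive group is \textit{weakly regular branch} if it has a non-trivial branching subgroup, and \textit{regular branch} if it has one of finite index. Since level-transitive groups are infinite, the second property implies the first.

\subsection{Hausdorff dimension}
By \cite[Theorem 2.4]{BarneaShalev}, a closed subgroup $G\le\Gamma$ has Hausdorff dimension
\begin{equation}
\label{dim}
\hdim_\Gamma(G)=\liminf_{n\to\infty}\frac{\log|G:\St_G(n)|}{\log|\Gamma:\St_\Gamma(n)|}\in[0,1].
\end{equation}
The reader may take this as the definition.

\section{Layers and restrictions on the dimension}
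\label{sec:dimension}

The \textit{density} of a subgroup $M\le V_n$ is
$$\delta(M):=\frac{\log|M|}{\log|V_n|}=\frac{\log_p|M|}{eq^n}\in\tfrac1e\Z[1/p].$$
Clearly $\delta(M^{[k]})=\delta(M)$. The \textit{$n$th layer} of $G\le\Gamma$ is
$$L_n(G):=\{g_n\mid g\in\St_G(n)\}.$$
By \eqref{law} it is a subgroup of $V_n$ isomorphic to $\St_G(n)/\St_G(n+1)$. So the quotient in \eqref{dim} is the mean of the numbers $\delta(L_i(G))$, $0\le i<n$, with weights $q^i$. For closed $G$ this gives
\begin{equation}
\label{mean}
\liminf_{n\to\infty}\delta(L_n(G))\le\hdim_\Gamma(G)\le\limsup_{n\to\infty}\delta(L_n(G)).
\end{equation}

\begin{proposition}
\label{necessary}
Let $G\le\Gamma$ be closed. If $G$ is weakly regular branch, then $\hdim_\Gamma(G)>0$. If $G$ is regular branch, then moreover $\hdim_\Gamma(G)\in\frac1e\Z[1/p]$.
\end{proposition}

\begin{proof}
For every $K\le\Gamma$ we have $L_{n+1}(K^{[1]})=L_n(K)^{[1]}$. Hence the sequence $\delta(L_n(K))$ is non-decreasing if $K$ is branching. It is non-increasing if $K$ is self-similar, because then $\St_K(1)\le K^{[1]}$.

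Let $K\le G$ be non-trivial and branching, and choose $d$ with $L_d(K)\ne0$. Then $\delta(L_n(G))\ge\delta(L_d(K))>0$ for all $n\ge d$, and \eqref{mean} gives the first claim.

Suppose that $K$ has finite index in $G$. Its closure $\overline K$ is branching and open in $G$, so $L_n(G)=L_n(\overline K)$ for all large $n$. The sequence $\delta(L_n(G))$ is therefore both non-increasing and eventually non-decreasing. Hence it is eventually constant, and \eqref{mean} gives the second claim.
\end{proof}

\section{Groups with invariant layers}
\label{sec:groups}

Call a subgroup $M\le V_n$ \textit{invariant} if the function $v\mapsto f(v^g)$ belongs to $M$ whenever $f\in M$ and $g\in\Gamma$. The subgroups $0$, $D_n$ and $V_n$ are invariant. If $M$ is invariant then so is $M^{[k]}$, since $f((uv)^g)=f|_{u^g}(v^{g|_u})$.

\subsection{The groups $G_{\mathcal S}$}
Given a sequence $\mathcal S=\{S_n\}_{n\ge0}$ of invariant subgroups $S_n\le V_n$, put
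$$G_{\mathcal S}:=\{g\in\Gamma\mid g_n\in S_n\text{ for all }n\ge0\}.$$
This set is closed, it is a subgroup by \eqref{law}, and its layers are the $S_n$.

\begin{lemma}
\label{criteria}
The group $G_{\mathcal S}$ is
\begin{enumerate}[\normalfont(i)]
\item level-transitive if $D_n\le S_n$ for all $n$;
\item self-similar if $S_{n+1}\le S_n^{[1]}$ for all $n$;
\item branching if $S_{n+1}\ge S_n^{[1]}$ for all $n$;
\item super strongly fractal if $\{f|_x\mid f\in S_{n+1}\}=S_n$ for all $n$ and all $x\in X$.
\end{enumerate}
\end{lemma}

\begin{proof}
The elements with $g_n\in D_n$ for all $n$ induce all translations of $X^k=(\Z/q\Z)^k$, which proves (i). Parts (ii) and (iii) are immediate from $(g|_x)_n=g_{n+1}|_x$.

In (iv) the group is self-similar by (ii). Let $h\in G_{\mathcal S}$ and $u\in X^k$. Applying the hypothesis $k$ times, we find for each $n$ a function $g_{k+n}\in S_{k+n}$ with $g_{k+n}|_u=h_n$. Together with $g_0=\dots=g_{k-1}=0$, these define an element $g\in\St_{G_{\mathcal S}}(k)$ with $g|_u=h$.
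\end{proof}

\subsection{Compatible composition series}
All our layers will be drawn from the following chains.

\begin{lemma}
\label{chains}
There are chains $\mathcal C_n$ of invariant subgroups of $V_n$, for $n\ge0$, such that
\begin{enumerate}[\normalfont(i)]
\item the chain $\mathcal C_n$ ascends from $D_n$ to $V_n$ in steps of index $p$;
\item if $M\in\mathcal C_n$, then $M^{[1]}\in\mathcal C_{n+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $D_0=V_0$, we start with $\mathcal C_0:=\{V_0\}$. Given $\mathcal C_n$, the groups $M^{[1]}$ with $M\in\mathcal C_n$ form a chain of invariant subgroups between $D_{n+1}$ and $V_{n+1}$. Extend it to a maximal such chain $\mathcal C_{n+1}$.

Let $M<N$ be consecutive terms of $\mathcal C_{n+1}$. The finite $p$-group $\Gamma/\St_\Gamma(n+1)$ acts by automorphisms on the non-trivial finite $p$-group $N/M$, so it fixes an element $f+M$ of order $p$. Then $M+\langle f\rangle$ is invariant, and by maximality it equals $N$. Thus $|N:M|=p$.
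\end{proof}

The terms of $\mathcal C_n$ are ordered in the same way as their densities, and these densities are exactly the numbers
\begin{equation}
\label{grid}
\frac{j}{eq^n},\qquad j=e,\,e+1,\,\dots,\,eq^n.
\end{equation}

\section{Restricted Hausdorff spectra}
\label{sec:spectra}

By Proposition~\ref{necessary}, it remains to realize the values listed in Theorem~\ref{main}. Fix $\gamma\in[0,1]$ and define $\mathcal S=\{S_n\}_{n\ge0}$ by
$$S_n:=\text{the smallest term of $\mathcal C_n$ of density at least $\gamma$}.$$
Then
\begin{equation}
\label{round}
\gamma\le\delta(S_n)\le\gamma+q^{-n}\qquad\text{and}\qquad S_{n+1}\le S_n^{[1]}.
\end{equation}
The estimate follows from \eqref{grid}. The inclusion holds because $S_n^{[1]}$ is a term of $\mathcal C_{n+1}$ of density at least $\gamma$. By Lemma~\ref{criteria} and \eqref{mean}, the closed group $G_{\mathcal S}$ is self-similar and level-transitive, and $\hdim_\Gamma(G_{\mathcal S})=\gamma$.

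\subsection{The super strongly fractal spectrum}

\begin{proof}[Proof of Theorem~\ref{main}\textup{(i)}]
We check the condition in Lemma~\ref{criteria}(iv). The subgroup $P:=\{f|_x\mid f\in S_{n+1}\}$ does not depend on $x\in X$, since $S_{n+1}$ is invariant under the automorphism $xv\mapsto(x+1)v$. Hence $S_{n+1}\le P^{[1]}$. Also $D_n\le P\le S_n$, so $P=S_n$ if $S_n=D_n$.

Otherwise let $H$ be the term preceding $S_n$ in $\mathcal C_n$. Then $H^{[1]}$ is a term of $\mathcal C_{n+1}$ of density less than $\gamma$, so
$$H^{[1]}<S_{n+1}\le P^{[1]}.$$
Thus $H<P\le S_n$, and $|S_n:H|=p$ forces $P=S_n$. Therefore $G_{\mathcal S}$ is super strongly fractal.
\end{proof}

\subsection{The weakly regular branch and regular branch spectra}
We use the same group $G_{\mathcal S}$, so the last assertion of Theorem~\ref{main} will follow as well.

\begin{proof}[Proof of Theorem~\ref{main}\textup{(ii)} and \textup{(iii)}]
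Let $\gamma>0$. Choose $d$ and $H\in\mathcal C_d$ with $\delta(H)\le\gamma$, for example $H=D_d$ with $q^{-d}\le\gamma$. For each $k\ge0$, the group $H^{[k]}$ is a term of $\mathcal C_{d+k}$ of density at most $\gamma$, so $H^{[k]}\le S_{d+k}$. By Lemma~\ref{criteria}(iii), the sequence
$$0,\ \dots,\ 0,\ H,\ H^{[1]},\ H^{[2]},\ \dots$$
defines a non-trivial branching subgroup $K$ of $G_{\mathcal S}$. So $G_{\mathcal S}$ is weakly regular branch.

If moreover $\gamma\in\frac1e\Z[1/p]$, then for large $d$ the number $eq^d\gamma$ is an integer between $e$ and $eq^d$. By \eqref{grid} we may then choose $H$ with $\delta(H)=\gamma$. In this case $H^{[k]}=S_{d+k}$ for all $k$, so $K=\St_{G_{\mathcal S}}(d)$ has finite index and $G_{\mathcal S}$ is regular branch.
\end{proof}

The need for the factor $1/e$ can also be seen directly, without the chains.

\begin{example}
\label{example}
Let $M\le V_1$ consist of the functions with $\sum_{x\in X}f(x)\equiv0\pmod p$. This subgroup is invariant, contains $D_1$ and has index $p$. By Lemma~\ref{criteria}, the sequence $V_0,M,M^{[1]},M^{[2]},\dots$ defines a closed self-similar level-transitive group whose first level stabilizer is branching. By \eqref{mean}, this regular branch group has dimension
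$$\delta(M)=1-\frac1{eq},$$
which lies in $\Z[1/p]$ only if $e$ is a power of $p$. For $q=8$ it is $23/24$, and for $q=9$ it is $17/18$.
\end{example}

\subsection{The self-similar branch spectrum}

\begin{proof}[Proof of Theorem~\ref{main}\textup{(iv)}]
Let $\gamma\in[0,1]$ be arbitrary again, and define $\mathcal T=\{T_n\}_{n\ge0}$ by
$$T_{2k}:=S_k^{[k]},\qquad T_{2k+1}:=S_k^{[k+1]}.$$
Then $T_n\in\mathcal C_n$. By \eqref{round} we have $\delta(T_n)\to\gamma$, and
$$T_{2k+1}=T_{2k}^{[1]},\qquad T_{2k+2}=S_{k+1}^{[k+1]}\le S_k^{[k+2]}=T_{2k+1}^{[1]}.$$
So $G:=G_{\mathcal T}$ is closed, self-similar and level-transitive, and it has dimension $\gamma$.

Fix $k\ge1$ and $g\in\St_G(2k)$. For every $n\ge2k$, the layer $T_n$ has the form $M^{[k]}$ with $M\le V_{n-k}$. Hence, for each $u\in X^k$, replacing by $0$ all labels of $g$ outside the subtree rooted at $u$ gives an element of $G$. These $q^k$ elements lie in $\Rist_G(k)$, and their product is $g$. Therefore $\Rist_G(k)\ge\St_G(2k)$, and $G$ is branch.
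\end{proof}

\end{document}
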